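\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\title[The dyadic Muckenhoupt--Wheeden conjecture]{A short disproof of the dyadic Muckenhoupt--Wheeden conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reguera proved that a Haar multiplier can be unbounded from $L^2((Mw/w)^2w)$ to $L^2(w)$, where $M$ is the dyadic maximal function. We give a short, elementary proof. The multiplier is the projection onto alternate generations of Haar functions, and the weight comes from stopping a Cantor measure at the first long run of zero digits. The same pair violates the weak-type inequality of Muckenhoupt and Wheeden.
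\end{abstract}

\maketitle

\section{Introduction}

A weight is a locally integrable function $w\ge0$. By a 1971 theorem of C.~Fefferman and E.~Stein \cite{FS}, the estimate
\begin{equation}\label{e.MW}
\sup_{t>0}\,t\,w(\{x\in\mathbb R:|Tf(x)|>t\})\le C\int_{\mathbb R}|f|\,Mw\,dx
\end{equation}
holds for all weights when $T=M$ is the Hardy--Littlewood maximal operator. The Muckenhoupt--Wheeden conjecture asserted that it also holds for Calder\'on--Zygmund operators. In the dyadic version, which is our subject, $M$ is the dyadic maximal operator and $T$ is a Haar multiplier.

D.~Cruz-Uribe and C.~P\'erez \cite{CP} showed by extrapolation that an operator satisfying \eqref{e.MW} for all weights maps $L^p((Mw/w)^pw)$ to $L^p(w)$ for $1<p<\infty$. M.~C.~Reguera \cite{R} refuted the dyadic conjecture by showing that this consequence fails. Our purpose is to give a simpler proof of her theorem.

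\begin{theorem}[Reguera]\label{t.main}
For some weight $w$, some Haar multiplier $T$ is not bounded from $L^2\big((\frac{Mw}{w})^2w\big)$ to $L^2(w)$.
\end{theorem}

Our $T$ and $w$ are given explicitly in \eqref{e.T} and \eqref{e.w}. Since $w\ge1$ everywhere, the quotient $Mw/w$ needs no interpretation. The weak-type statement follows for the same example, without extrapolation.

\begin{corollary}\label{c.weak}
For this $T$ and this $w$, there is no finite $C$ such that \eqref{e.MW} holds for all $f$.
\end{corollary}

The proof starts from the Cantor measure that divides the mass of an interval among its four quarters in the proportions $\frac14,0,\frac34,0$. The density is then multiplied by $1,0,3,0$. Because of the two empty quarters, all the Haar terms in $T$ are positive on the Cantor set. Because the other factors are at least $1$, the density never decreases there, and this controls the maximal function. Finally, the factor $1$ almost surely occurs $k$ times in a row at some stage. We stop at that moment, when the last $k$ terms of $T$ each equal half of the maximal function.

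Several ideas here come from earlier counterexamples. The underlying mechanism is Reguera's \cite{R}: Haar terms of alternate generations add up along a long chain of intervals of equal density, and one repeats the construction at higher densities until the ends of the chains carry a fixed share of the mass. Reguera and C.~Thiele \cite{RT} simplified the weight and treated the Hilbert transform $H$. From them we take the plan of proving pointwise bounds of the form $Mw\lesssim w$ and $|Hw|\gtrsim kw$. C.~Hoang and K.~Moen \cite{HM} used a dyadic variant of that weight for sparse operators, whose positivity removes the issue of cancellation. A.~Lerner, F.~Nazarov and S.~Ombrosi \cite{LNO} obtained the sharp lower bound for $H$ with $A_1$ weights, using a recursion along $k$ intervals with a common endpoint. Our stopping rule, when unwound, is a recursion of the same shape.

What makes the present proof shorter is that the Haar multiplier itself acts as a positive operator, and that all averages of the weight are read off from one product measure. The contribution of the coarser scales, handled by random signs in \cite{R} and by a recursive choice of orientations in \cite{RT}, is positive and can be dropped. There are no error terms. The corona decomposition, the induction over a sequence of measures and the dual weight of \cite{R} are not needed, and no result from weighted theory is used. The argument is dyadic, and we make no claim about $H$.

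For context, Nazarov, Reznikov, Vasyunin and Volberg \cite{NRVV} disproved the weaker $A_1$ form of the dyadic conjecture with Bellman functions, and Os\k{e}kowski \cite{O} studied a dual form. Criado and Soria \cite{CS} extended \cite{RT} to higher dimensions. Inequality \eqref{e.MW} becomes true when $M$ is replaced by suitable larger Orlicz maximal operators \cite{P,DLR}. Nothing of smaller order than $L\log\log L$ suffices \cite{CLO}, and a recent preprint of Rivera-R\'ios \cite{RR} reaches this endpoint.

Section~\ref{s.basic} fixes notation and defines $T$. The weight is constructed in Section~\ref{s.construction}. Theorem~\ref{t.main} is proved in Section~\ref{s.main} and Corollary~\ref{c.weak} in Section~\ref{s.weak}.

\section{Basic concepts}\label{s.basic}

We write $|E|$ for Lebesgue measure, $w(E)=\int_Ew\,dx$, and $\avg gI=|I|^{-1}\int_Ig\,dx$. The intervals $[2^ij,2^i(j+1))$, $i,j\in\mathbb Z$, form the dyadic grid $\mathcal D$, and
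\[
Mg(x)=\sup_{x\in I\in\mathcal D}\avg{|g|}I .
\]
If $I^-$ and $I^+$ are the left and right halves of $I$, its Haar function is $h_I=|I|^{-1/2}(1_{I^+}-1_{I^-})$. A \emph{Haar multiplier} is an operator $g\mapsto\sum_{I\in\mathcal D}\epsilon_I\langle g,h_I\rangle h_I$ with bounded coefficients $\epsilon_I$. From now on $T$ is the multiplier
\begin{equation}\label{e.T}
Tg=\sum_{n\ge1}\ \sum_{I\in\mathcal D,\ |I|=2\cdot4^{-n}}\langle g,h_I\rangle h_I .
\end{equation}

Let $Q_n(x)$ be the dyadic interval of length $4^{-n}$ containing $x$. Let $Q_n'(x)$ be its sibling, that is, the other half of its dyadic parent. At the point $x$, only $I=Q_n(x)\cup Q'_n(x)$ contributes to the inner sum in \eqref{e.T}, so
\begin{equation}\label{e.pointwise}
Tg(x)=\frac12\sum_{n\ge1}\Big(\avg g{Q_n(x)}-\avg g{Q_n'(x)}\Big).
\end{equation}
If $g$ is constant on $Q_m(x)$, the terms with $n>m$ vanish. We shall evaluate $Tg(x)$ only in this situation, so convergence is never an issue.

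Let $d_1,d_2,\dots\in\{0,1,2,3\}$ be the base $4$ digits of the fractional part of $x$, using the terminating expansion when there are two. Then $Q_n(x)$ consists of the points with the same integer part and the same first $n$ digits as $x$. If $d_n\in\{0,2\}$, the points of $Q_n'(x)$ have $n$th digit $1$ or $3$.

\section{The construction}\label{s.construction}

Define a measure $\mu$, carried by $[1,\infty)$, as follows. On $[k,k+1)$, for each integer $k\ge1$, it is the probability measure under which the digits are independent and equal $0$ with probability $\frac14$ and $2$ with probability $\frac34$. Thus, if $x\ge1$, $n\ge1$ and $d_1,\dots,d_n\in\{0,2\}$,
\begin{equation}\label{e.mu}
\frac{\mu(Q_n(x))}{|Q_n(x)|}=3^{\#\{j\le n\,:\,d_j=2\}},\qquad \mu(Q_n'(x))=0 .
\end{equation}

\begin{definition}
For $x\in[k,k+1)$, let $m(x)$ be the least $m\ge k$ such that $d_{m-k+1}=\dots=d_m=0$. If it exists and $d_1,\dots,d_{m(x)}\in\{0,2\}$, call $Q_{m(x)}(x)$ a \emph{stopping interval}. Let $\mathcal L_k$ be the collection of stopping intervals in $[k,k+1)$, and let $E_k$ be their union. Set
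\begin{equation}\label{e.w}
u=\sum_{k\ge1}\sum_{L\in\mathcal L_k}\frac{\mu(L)}{|L|}1_L,\qquad w=1+u .
\end{equation}
\end{definition}

The stopping intervals are pairwise disjoint, because $m(y)=m(x)$ for every $y\in Q_{m(x)}(x)$.

\begin{proposition}\label{p.main}
For every $k\ge1$ we have $u([k,k+1))=1$, and
\begin{equation}\label{e.main}
Mu(x)=u(x)\ge1,\qquad Tu(x)\ge\frac k2\,u(x)\qquad\text{for all }x\in E_k .
\end{equation}
\end{proposition}

\begin{proof}
Split the digits into consecutive blocks of length $k$. The probability that none of the first $N$ blocks consists entirely of zeros is $(1-4^{-k})^N$, which tends to $0$. Hence the stopping intervals carry all of $\mu$. As $u$ and $\mu$ give each of them the same mass,
\begin{equation}\label{e.same}
u(I)=\mu(I)
\end{equation}
for every $I\in\mathcal D$ that is not strictly contained in a stopping interval. In particular $u([k,k+1))=1$.

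Fix $x\in E_k$ and write $m=m(x)$, $Q_n=Q_n(x)$, $Q_n'=Q_n'(x)$ and $a_n=\avg u{Q_n}$. For $1\le n\le m$, identity \eqref{e.same} applies to $Q_n$ and to $Q_n'$, since a stopping interval strictly containing either would strictly contain the stopping interval $Q_m$. Now \eqref{e.mu} and $d_{m-k+1}=\dots=d_m=0$ give
\begin{gather}
u(Q_1')=\dots=u(Q_m')=0,\label{e.empty}\\
1\le a_1\le\dots\le a_{m-k+1}=\dots=a_m=u(x).\notag
\end{gather}
Since $u$ is constant on $Q_m$, formula \eqref{e.pointwise} becomes
\[
Tu(x)=\frac12(a_1+\dots+a_m)\ge\frac k2\,u(x).
\]
Finally, let $x\in I\in\mathcal D$. If $I\subset Q_m$, then $\avg uI=u(x)$. If $|I|\ge1$, then $\avg uI\le1$. Otherwise $I$ is $Q_n$ or $Q_n\cup Q_n'$ for some $1\le n\le m$, and $\avg uI$ is $a_n$ or $a_n/2$. So $Mu(x)=u(x)$.
\end{proof}

\section{Proof of the main theorem}\label{s.main}

By Proposition~\ref{p.main}, $w$ is a weight. Let $F$ be any finite union of intervals from $\mathcal L_k$. A dyadic interval $I$ shorter than all of these lies inside one of them or misses $F$, so it contributes neither to $T1_F$ nor to $Tu$ on $F$. Both are therefore finite sums over the same intervals $I\subset[k,k+1)$ from \eqref{e.T}. By \eqref{e.main},
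\begin{equation}\label{e.pairing}
\int_k^{k+1}(T1_F)\,u\,dx=\sum_I\langle1_F,h_I\rangle\langle u,h_I\rangle=\int_FTu\,dx\ge\frac k2\,u(F).
\end{equation}

Since $u(E_k)=1$, there is such a finite union $F_k$ with $u(F_k)\ge\frac12$. Put $f_k=1_{F_k}$. As $u\,dx$ is a probability measure on $[k,k+1)$, the Cauchy--Schwarz inequality and \eqref{e.pairing} yield
\[
\int_{\mathbb R}|Tf_k|^2\,w\,dx\ge\Big(\int_k^{k+1}(Tf_k)\,u\,dx\Big)^2\ge\frac{k^2}{16}.
\]
On the other hand, $Mw=1+Mu=w$ on $F_k$, so
\[
\int_{\mathbb R}|f_k|^2\Big(\frac{Mw}w\Big)^2w\,dx=w(F_k)\le w([k,k+1))=2 .
\]
Letting $k\to\infty$ proves Theorem~\ref{t.main}. \qed

\begin{remark}
The functions $Tf_k$ have disjoint supports, so the single function $f=\sum_kf_k/k$ belongs to $L^2((Mw/w)^2w)$ and has $Tf\notin L^2(w)$. With H\"older's inequality in place of Cauchy--Schwarz, the proof shows that $T$ is unbounded from $L^p((Mw/w)^pw)$ to $L^p(w)$ for every $1\le p<\infty$. The identity is bounded between these spaces, so the multiplier $2T-\mathrm{Id}$, whose coefficients are all $\pm1$, is unbounded as well.
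\end{remark}

\section{Proof of the corollary}\label{s.weak}

We show that $Tf_k>k/8$ on a set of $u$-measure at least $\frac14$. The tool is the standard maximum principle for positive dyadic sums (compare \cite[Section~4.2]{RR}), whose proof we include.

If $F$ is a finite union of intervals from $\mathcal L_k$, then $0\le1_F\le u$ and $1_F$ is constant on each stopping interval. By \eqref{e.pointwise} and \eqref{e.empty},
\begin{equation}\label{e.positive}
T1_F(x)=\frac12\sum_{n=1}^{m(x)}\avg{1_F}{Q_n(x)},\qquad x\in E_k .
\end{equation}
In particular $Tf_k$ is constant on each interval of $\mathcal L_k$, so
\[
G=\{x\in F_k: Tf_k(x)\le k/8\}
\]
is again a finite, possibly empty, union of such intervals.

We claim that $T1_G(x)\le k/8$ for every $x\in E_k$. If $G$ meets none of the intervals $Q_n(x)$, $1\le n\le m(x)$, then $T1_G(x)=0$. Otherwise let $Q_j(x)$ be the smallest one that it meets, and pick $y\in G\cap Q_j(x)$. Then $Q_n(x)=Q_n(y)$ for $n\le j$. Also $j\le m(y)$, since the stopping interval of $y$ cannot strictly contain that of $x$. Using \eqref{e.positive} twice, together with $1_G\le f_k$, we get
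\[
T1_G(x)=\frac12\sum_{n=1}^{j}\avg{1_G}{Q_n(y)}\le\frac12\sum_{n=1}^{m(y)}\avg{f_k}{Q_n(y)}=Tf_k(y)\le\frac k8 ,
\]
as claimed.

Now \eqref{e.pairing}, applied to $G$, gives $\frac k2u(G)\le\frac k8u(E_k)=\frac k8$. Thus $u(G)\le\frac14$ and $u(F_k\setminus G)\ge\frac14$. Therefore
\[
\frac k8\,w\big(\{|Tf_k|>k/8\}\big)\ge\frac k{32},\qquad\text{while}\qquad\int_{\mathbb R}|f_k|\,Mw\,dx=w(F_k)\le2 .
\]
A constant in \eqref{e.MW} would have to be at least $k/64$ for every $k$. \qed

\end{document}
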